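\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\overline{\partial}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}

\begin{document}

\title[The non-abelian Hodge correspondence on Sasakian manifolds]{A short proof of the
non-abelian Hodge correspondence on compact Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas and Kasuya showed that the semi-simple flat bundles on a compact Sasakian manifold
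correspond to the polystable basic Higgs bundles whose first two basic Chern classes vanish. We
give a short proof of their theorem. Beyond textbook analysis and complex geometry, it quotes
Corlette's theorem on harmonic metrics and Shiffman's theorem on separately meromorphic
functions. It assumes no form of the Kobayashi--Hitchin correspondence, and it uses no nonlinear
heat flow, Donaldson functional or Dirac operator. A short proof of the regularity of weakly
holomorphic subbundles is included.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A stable holomorphic bundle on a compact K\"ahler manifold carries a Hermite--Einstein metric, by
work of Donaldson \cite{Do1}, \cite{Do2} and of Uhlenbeck and Yau \cite{UY}. The same is true of
stable Higgs bundles, as Hitchin showed on curves \cite{Hi} and Simpson in all dimensions
\cite{Si1}. Together with the harmonic metrics of Donaldson \cite{Do3} and Corlette \cite{Cor},
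this identifies the semi-simple flat bundles with the polystable Higgs bundles satisfying
$c_1=c_2=0$ \cite{Si2}.

A Sasakian manifold is K\"ahler in the directions transverse to its Reeb flow. If all orbits of
the flow are closed, they form a projective orbifold, and Biswas and Mj used this to carry the
correspondence over \cite{BM}. In general there is no such quotient. Our aim is to give a short
proof of the general result, which is due to Biswas and Kasuya \cite{BK} (see Theorem
\ref{final}).

\begin{thm}\label{main}
Let $M$ be a compact Sasakian manifold. The semi-simple flat bundles on $M$ form a category
equivalent to that of the polystable basic Higgs bundles $(E,\theta)$ on $M$ with
$c_{1,B}(E)=0$ and $c_{2,B}(E)=0$.
\end{thm}

To pass from flat bundles to Higgs bundles one must know that harmonic metrics are constant along
the Reeb flow. In \cite{BK} this comes from Petit's commutation formula for a Dirac operator
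\cite{Pe}. Wu and Zhang replaced that formula by a maximum principle \cite{WZ}. Here it follows in
a few lines from the uniqueness of harmonic metrics and Stokes' theorem (Proposition \ref{reeb}).

The opposite direction rests on an existence theorem, also from \cite{BK} (see Theorem \ref{HE}).

\begin{thm}\label{HEintro}
On a compact Sasakian manifold, every stable basic Higgs bundle has a basic Hermitian metric $h$
whose mean curvature $K_h=\ii\Lambda R_h$ is a constant multiple of the identity.
\end{thm}

The proof in \cite{BK} runs a heat flow with Neumann conditions on part of the K\"ahler cone and
controls it by Simpson's estimate for the Donaldson functional. It also quotes the foliated form
of the Uhlenbeck--Yau regularity theorem from Baraglia and Hekmati \cite{BH}, who had treated the
case $\theta=0$ by the continuity method. We stay on $M$, fix a metric $k$, and solve
\[
K_{k\sigma}=\tau+\epsilon\sigma^{-1}
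\]
while the constant $\tau$ increases. Two observations make the argument short.

\begin{enumerate}
\item The resolvent $p=\delta(\delta+\sigma)^{-1}$ satisfies the exact identity \eqref{key}. If
the solutions degenerate, a single weak limit in this identity gives a weakly holomorphic Higgs
subbundle together with the inequality for its degree. It replaces Simpson's analysis of
eigenvalues and the double limit of fractional powers in \cite{UY}. No logarithms of endomorphisms
occur.

\item On a complex line, a weakly holomorphic subbundle is spanned by holomorphic sections that
come from a contraction in $L^4$. Shiffman's theorem then gives regularity in all dimensions
(Proposition \ref{reg}).
\end{enumerate}

The Bogomolov--Miyaoka inequality of \cite{BK} follows as well (Corollary \ref{bog}).

Several ingredients are borrowed. The continuity method, and the plan of contradicting stability
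by a weakly holomorphic subbundle, are those of \cite{UY}. The equation above is the twisted
prescribed Hermitian--Yang--Mills equation of Wang, Yang and Yau \cite{WYY1}, \cite{WYY2}; see
\cite{FWYY}, \cite{CSZ} for Higgs bundles. It is used in \cite{CSZ} and \cite{FXYY} to construct
Hermite--Einstein metrics on complex manifolds by iteration. The choice of the starting point is
adapted from \cite{LT} and \cite{BH}, and the passage from $L^2$ to uniform convergence from
\cite{Do1} and \cite{Si1}. Restricting to lines and applying Shiffman's theorem is the strategy
of Popovici \cite{Po}; we replace his computations with currents by a standard use of the Cauchy
transform. Theorem \ref{bochner}, Proposition \ref{flat} and Section \ref{corr} follow the
K\"ahler arguments of \cite{Cor}, \cite{Si1} and \cite{Si2}. Finally, the Kobayashi--Hitchin
correspondence for equivariant and basic bundles is the subject of the recent preprint
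\cite{GKO}. We have not seen its text, so the comparisons above do not cover it.

\section{Sasakian manifolds and basic vector bundles}

Let $M$ be a compact Sasakian manifold of dimension $2n+1\geq 3$, which we may assume to be
connected. Denote its contact form by $\eta$, its Reeb field by $\xi$, and the complex structure
on $S=\ker\eta$ by $I$. Put $\omega=d\eta$. We need two standard facts \cite{BG}.
\begin{itemize}
\item The flow of $\xi$ preserves $\eta$ and $I$, hence also the Riemannian metric
$g=\omega(\cdot,I\cdot)+\eta\otimes\eta$.
\item $M$ is covered by \emph{flow boxes} $U\times(-a,a)$, where $U\subset\C^n$ is a polydisc,
$\xi=\partial/\partial t$, and $(I,\omega)$ comes from a K\"ahler structure on $U$.
\end{itemize}
For a function $f$, we write $\int f$ for its mean value with respect to $\eta\wedge\omega^n$.

A form is \emph{basic} if in each flow box it is pulled back from $U$. A vector bundle $E$ is
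\emph{basic} if it is given by basic transition functions, and \emph{transversely holomorphic} if
these are also holomorphic. Sections, metrics, connections and $E$-valued forms are basic if they
are pulled back from $U$ in the corresponding frames. The Reeb flow lifts to $E$, and the basic
sections and metrics are the invariant ones. All basic connections have the same derivative
$\nabla_\xi$ along $\xi$. Their Chern forms define the classes $c_{j,B}(E)$ in the cohomology of
the complex of basic forms. A flat bundle is basic by means of its flat frames.

Every local identity of K\"ahler geometry holds for basic objects, since it can be checked on
$U$. A basic $(2n+1)$-form is zero, so Stokes' theorem gives
\begin{equation}\label{stokes}
\int_M\eta\wedge d\gamma=\int_M\omega\wedge\gamma=0
\qquad\text{for every basic $(2n-1)$-form $\gamma$.}
\end{equation}
We may therefore integrate by parts as on a compact K\"ahler manifold. The resulting formal
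adjoints agree with those defined by $g$, because the latter commute with the flow. In particular,
let $\Lambda$ be the contraction with $\omega$. For a basic unitary connection
$\nabla=\partial+\db$ and a basic $1$-form $\alpha$,
\begin{equation}\label{kahler}
\nabla^*\alpha=\ii\Lambda(\db\alpha^{1,0}-\partial\alpha^{0,1}).
\end{equation}
On basic functions, $\Delta=\ii\Lambda\db\partial$ is half the non-negative Laplacian of $g$.

For $\End E$-valued forms, put $(A\otimes\gamma)^*=A^*\otimes\overline\gamma$. If $n\geq2$ and
$\alpha$ is a basic $2$-form of pure type with $\Lambda\alpha=0$, the pointwise Hodge--Riemann
relation reads
\begin{equation}\label{HR}
n(n-1)\tr(\alpha\wedge\alpha^*)\wedge\omega^{n-2}=\pm|\alpha|^2\omega^n .
\end{equation}
The sign is negative for type $(1,1)$ and positive otherwise.

\section{Harmonic metrics on Sasakian manifolds}

Let $(E,D)$ be a flat bundle with a Hermitian metric $h$. Write $D=\nabla+\phi$, where $\nabla$
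is unitary and $\phi$ is self-adjoint. The self-adjoint and skew-adjoint parts of $D^2=0$ are
\begin{equation}\label{flateq}
\nabla\phi=0,\qquad \nabla^2=-\phi\wedge\phi .
\end{equation}
The metric is \emph{harmonic} if $\nabla^*\phi=0$. The bundle is \emph{semi-simple} if it is a
direct sum of irreducible flat bundles.

\begin{thm}[Corlette \cite{Cor}]\label{corlette}
An irreducible flat bundle on a compact connected Riemannian manifold has a harmonic metric, and
any two such metrics differ by a constant factor.
\end{thm}

\begin{prop}\label{reeb}
Every semi-simple flat bundle on $M$ has a basic harmonic metric.
\end{prop}

\begin{proof}
We may assume that $E$ is irreducible. Let $h$ be harmonic. The lifted Reeb flow preserves $D$
and $g$, so it carries $h$ to harmonic metrics, that is, to constant multiples of $h$. Since
$D_\xi h=-2h(\phi(\xi)\cdot,\cdot)$, it follows that $\phi(\xi)=c\,\mathrm{Id}$ for a constant
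$c$. The form $\tr\phi$ is closed by \eqref{flateq}, and $\omega^n$ is exact. Hence
\[
c\,\rk(E)\int_M\eta\wedge\omega^n=\int_M\tr\phi\wedge\omega^n=0 .
\]
So $c=0$, and $h$ is invariant.
\end{proof}

If $h$ is basic, then so are $\nabla$ and $\phi$. We split them by type as $\nabla=\partial+\db$
and $\phi=\theta+\theta^*$, with $\theta$ of type $(1,0)$.

\begin{thm}\label{bochner}
For a basic harmonic metric, $\db^2=0$, $\db\theta=0$ and $\theta\wedge\theta=0$.
\end{thm}

\begin{proof}
Put $\psi=\theta\wedge\theta$, so that $\psi^*=-\theta^*\wedge\theta^*$. By \eqref{flateq},
\[
\partial\theta^*=-\db\theta,\qquad \partial^2=-\psi,\qquad \db^2=\psi^* .
\]
Harmonicity and \eqref{kahler} now give $\Lambda\db\theta=0$, which settles the case $n=1$. In
general $\partial\db\theta=-\partial^2\theta^*=[\psi,\theta^*]$, and therefore
\[
\partial\tr(\db\theta\wedge\theta^*)
=\tr\big(\db\theta\wedge(\db\theta)^*\big)-2\tr(\psi\wedge\psi^*).
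\]
Multiply by $\omega^{n-2}\wedge\eta$ and integrate. By \eqref{stokes} and \eqref{HR}, we get
$\int(|\db\theta|^2+2|\psi|^2)=0$.
\end{proof}

\section{Basic Higgs bundles}

A \emph{basic Higgs bundle} is a transversely holomorphic bundle $E$ with a basic $\End E$-valued
$(1,0)$-form $\theta$ such that $\db\theta=0$ and $\theta\wedge\theta=0$. Morphisms are the basic
holomorphic maps commuting with the Higgs fields. Let $h$ be a basic metric with Chern connection
$\partial_h+\db$, and let $\theta^*$ be the adjoint of $\theta$. Put
\[
D''=\db+\theta,\qquad D'_h=\partial_h+\theta^*,\qquad D_h=D'_h+D''.
\]
These operators act on $\End E$ by graded commutators, and $D''^2=0=D_h'^2$. The curvature and
the mean curvature are
\[
R_h=D_h^2=D''D'_h+D'_hD'',\qquad K_h=\ii\Lambda R_h .
\]
The $(1,1)$-part of $R_h$ is skew-adjoint, so $K_h$ is self-adjoint. The other two parts,
$\partial_h\theta$ and $\db\theta^*$, are adjoint to each other. On basic $1$-forms the K\"ahler
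identities take the form
\begin{equation}\label{kahler2}
(D'_h)^*=\ii\Lambda D'',\qquad (D'')^*=-\ii\Lambda D'_h .
\end{equation}

The \emph{degree} $\deg E=\int\tr K_h$ is a fixed positive multiple of
$\int_Mc_{1,B}(E)\wedge\omega^{n-1}\wedge\eta$. The \emph{slope} is $\mu(E)=\deg E/\rk E$.

A \emph{sub-Higgs sheaf} is a $\theta$-invariant coherent subsheaf $\V$ of the sheaf of basic
holomorphic sections of $E$. We consider only those with torsion-free quotient. Such a $\V$ is a
subbundle outside a transversely analytic set $Z$ of codimension at least two. As in \cite{BH}
and \cite{BK}, its degree is defined by the same integral over $M\setminus Z$, using the induced
metric. This is independent of $h$ for the usual reason, namely that closed positive
$(1,1)$-currents have no mass on $Z$. If $\Pi$ is the orthogonal projection onto $\V$, the
Gauss--Codazzi equation gives
\begin{equation}\label{CW}
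\deg\V=\int\big(\tr(\Pi K_h)-|D''\Pi|^2\big)
\end{equation}
(compare \cite[Lemma 3.2]{Si1}).

\begin{definition}[\cite{BK}]
A basic Higgs bundle is \emph{stable} if it has a basic Hermitian metric and $\mu(\V)<\mu(E)$ for
all $\V$ as above with $0<\rk\V<\rk E$. It is \emph{polystable} if it is a direct sum of stable
basic Higgs bundles of equal slope.
\end{definition}

\begin{thm}\label{HE}
A stable basic Higgs bundle on $M$ has a basic metric $h$ with $K_h=\mu(E)\,\mathrm{Id}$.
\end{thm}

The proof is given in Section \ref{proof}. By taking direct sums, the conclusion extends to
polystable bundles.

\begin{prop}\label{flat}
If $K_h=0$ and $c_{1,B}(E)=0=c_{2,B}(E)$, then $D_h$ is flat.
\end{prop}

\begin{proof}
For $n=1$, the curvature is determined by $K_h$. For $n\geq2$, apply \eqref{HR} to the three
parts of $R_h$ to get
\begin{equation}\label{energy}
n(n-1)\tr(R_h\wedge R_h)\wedge\omega^{n-2}=|R_h|^2\omega^n .
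\end{equation}
The form $\tr(R_h\wedge R_h)$ represents $4\pi^2(2c_{2,B}-c_{1,B}^2)=0$. So $\int|R_h|^2=0$ by
\eqref{stokes}.
\end{proof}

\section{Proof of Theorem \ref{HE}}\label{proof}

\subsection{Preliminaries}

Let $k$ and $h$ be basic metrics on a basic Higgs bundle of rank $r$. Write $h=k\sigma$, meaning
$h(u,v)=k(\sigma u,v)$. The endomorphism $\sigma$ is positive and self-adjoint for both metrics.
Unless we say otherwise, norms, adjoints, $D'$ and the Chern connection $\nabla$ refer to $k$.
Since $D'_h=\sigma^{-1}\circ D'\circ\sigma$, we have
\begin{equation}\label{change}
K_h-K_k=\ii\Lambda D''(\sigma^{-1}D'\sigma),
\end{equation}
or equivalently
\begin{equation}\label{expand}
\sigma(K_h-K_k)=\ii\Lambda D''D'\sigma-\ii\Lambda(D''\sigma\wedge\sigma^{-1}D'\sigma).
\end{equation}
By \eqref{kahler}, the operator $\ii\Lambda D''D'$ on basic sections is $\frac12\nabla^*\nabla$
plus a term of order zero.

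\begin{lemma}
Let $\delta>0$ and $p=\delta(\delta+\sigma)^{-1}$, so that $0<p<1$. Then
\begin{gather}
\Delta\log\det\sigma=\tr(K_h-K_k),\label{det}\\
\Delta\tr\sigma+|(D''\sigma)\sigma^{-1/2}|^2=\tr\big(\sigma(K_h-K_k)\big),\label{trace}\\
\int\big|p^{-1/2}(D''p)(1-p)^{-1/2}\big|^2=\int\tr\big(p(K_k-K_h)\big).\label{key}
\end{gather}
\end{lemma}

\begin{proof}
Let $f$ be basic and self-adjoint, and write $D''f=\sum(X_\nu d\bar z_\nu+Y_\nu dz_\nu)$ in
coordinates that are unitary at a given point. Then
$D'f=\sum(X_\nu^*dz_\nu-Y_\nu^*d\bar z_\nu)$. Hence, for positive endomorphisms $a$ and $b$,
\begin{equation}\label{square}
-\ii\Lambda\tr(a\,D''f\wedge b\,D'f)=|a^{1/2}(D''f)b^{1/2}|^2 .
\end{equation}
The traces of \eqref{change} and \eqref{expand} now give \eqref{det} and \eqref{trace}.

From $\sigma=\delta(p^{-1}-1)$ we get $\sigma^{-1}D'\sigma=-(1-p)^{-1}(D'p)p^{-1}$. Multiply
\eqref{change} by $p$, take the trace and integrate by parts:
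\begin{align*}
\int\tr\big(p(K_k-K_h)\big)&=\int\ii\Lambda\tr(D''p\wedge\sigma^{-1}D'\sigma)\\
&=-\int\ii\Lambda\tr\big(p^{-1}D''p\wedge(1-p)^{-1}D'p\big).
\end{align*}
By \eqref{square}, this is \eqref{key}.
\end{proof}

We use three linear estimates on $M$. Here $u$ is a smooth basic function, $v$ is a smooth section
of $\End E$, and $b\geq0$ is a constant.
\begin{enumerate}
\item[(a)] If $u\geq0$ and $\Delta u\leq b$, then $u\leq e^{-t\Delta}u+bt\leq C_t\int u+bt$ for
every $t>0$, where $C_t$ is the maximum of the heat kernel.
\item[(b)] If $|\Delta u|\leq b$, then $\max u-\min u\leq Cb$, by Green's formula.
\item[(c)] $\|\nabla v\|_\infty^2\leq C\|v\|_\infty(\|v\|_\infty+\|\nabla^*\nabla v\|_\infty)$.
This comes from optimizing over $0<\rho\leq1$ in the rescaled interior gradient estimate
$\|\nabla v\|_\infty\leq C(\rho^{-1}\|v\|_\infty+\rho\|\nabla^*\nabla v\|_\infty)$.
\end{enumerate}

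\subsection{Weakly holomorphic subbundles}

We quote the following theorem of Hartogs type, which is also the one used in \cite{Po}.

\begin{thm}[Shiffman {\cite[Corollary 2]{Sh}}]\label{shiffman}
Let $f$ be a measurable function on a polydisc $U\subset\C^n$. Suppose that for each coordinate
direction, and for almost every line in that direction, the restriction of $f$ to the line agrees
almost everywhere with a meromorphic function. Then $f$ agrees almost everywhere with a
meromorphic function on $U$.
\end{thm}

Write $L^2_1$ for the space of sections with square integrable first derivatives. The next
proposition is the regularity theorem of \cite{UY}, whose foliated form is in \cite{BH}.

\begin{prop}\label{reg}
Let $\Pi\in L^2_1(\End E)$ satisfy $\Pi=\Pi^2=\Pi^*$, $\nabla_\xi\Pi=0$ and $(1-\Pi)D''\Pi=0$.
Then $\Pi$ is almost everywhere the orthogonal projection onto a sub-Higgs sheaf with
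torsion-free quotient.
\end{prop}

\begin{proof}
The rank $m=\tr\Pi$ is an integer-valued $L^2_1$ function, so it is constant. We may assume
$m>0$. Let $\V$ be the sheaf of basic holomorphic sections $s$ with $\Pi s=s$ almost everywhere.
What we must prove about $\V$ is local. In a flow box with a holomorphic frame, $\Pi$ is a bounded
$L^2_1$ matrix function on $U$. Separating types gives
\[
(1-\Pi)\db\Pi=0,\qquad (1-\Pi)\theta\Pi=0 .
\]
The second equation shows that $\V$ is $\theta$-invariant.

Suppose first that $U$ is a disc. Then $A=\partial\Pi/\partial\bar z$ lies in $L^2$, and
$\Pi A=A$. The Cauchy transform $T$ inverts $\partial/\partial\bar z$ and is bounded from
$L^{4/3}(\C)$ to $L^4(\C)$, by the Hardy--Littlewood--Sobolev inequality. Around any point, choose
a disc $B$ with $\|A\|_{L^2(B)}$ so small that $f\mapsto T(\chi_BAf)$ has norm at most $1/4$ on
matrix-valued $L^4(B)$. The equation
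\[
f=1-T(\chi_BAf)
\]
then has a solution with $\|f-1\|_{L^4(B)}\leq\frac13\|1\|_{L^4(B)}$, where matrices carry the
operator norm. In particular, $f$ is invertible on a set of positive measure. We have
$\partial f/\partial\bar z=-Af\in L^{4/3}(B)$. The Leibniz rule, justified by mollifying $f$,
gives
\[
\frac{\partial}{\partial\bar z}(\Pi f)=Af-\Pi Af=0 .
\]
So $\Pi f$ is a holomorphic matrix with values in $\im\Pi$, and it has rank $m$ on a set of
positive measure. Hence $m$ of its columns span $\im\Pi$ almost everywhere on $B$.

For general $n$, choose a measurable map $P:U\to\bigwedge^m\C^r$ that spans the line
$\bigwedge^m\im\Pi$. By Fubini's theorem, there is a linear form $\ell$ with $\ell(P)\neq0$ almost
everywhere. Rescale $P$ so that $\ell(P)=1$. On almost every coordinate line, $\Pi$ restricts to
an $L^2_1$ projection of rank $m$ satisfying the first equation above, and $\ell(P)=1$ almost
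everywhere. On such a line, $P$ is locally of the form $w/\ell(w)$, where $w$ is the wedge
product of $m$ holomorphic columns. By Theorem \ref{shiffman}, $P$ is meromorphic on $U$.

After clearing denominators locally, $\V$ is the kernel of the homomorphism $s\mapsto P\wedge s$
between free sheaves. So it is coherent, its quotient is torsion-free, and its fibre is $\im\Pi$
almost everywhere.
\end{proof}

\subsection{The perturbed equation}

Now let $(E,\theta)$ be stable of slope $\mu$. Choose a basic metric $h_0$ and a number $\tau_0$
with $K_{h_0}-\tau_0>0$. Take $k=h_0(K_{h_0}-\tau_0)$ as the reference metric. For real constants
$\tau$ and $\epsilon$, consider the equation
\begin{equation}\label{eq}
K_h=\tau+\epsilon\sigma^{-1},\qquad h=k\sigma ,
\end{equation}
for a smooth basic metric $h$. It is unchanged when $\sigma$ and $\epsilon$ are multiplied by the
same positive constant.

Let $J$ be the set of $\tau$ for which \eqref{eq} has a solution with some $\epsilon>0$. The
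metric $h_0$ shows that $\tau_0\in J$. Integrating the trace of \eqref{eq} shows that
$J\subset(-\infty,\mu)$.

\begin{lemma}\label{open}
The set $J$ is open.
\end{lemma}

\begin{proof}
Write \eqref{eq} as $\sigma(K_{k\sigma}-\tau)=\epsilon$. The left side is a smooth map from the
positive basic self-adjoint sections of class $C^{2,1/2}$ to the basic self-adjoint sections of
class $C^{0,1/2}$. By \eqref{change} and \eqref{kahler2}, its derivative at a solution $h$ is
\[
\sigma s\longmapsto\sigma Ls,\qquad Ls=(D'_h)^*D'_hs+\epsilon s\sigma^{-1},
\]
where the adjoint is taken for $h$.

Define $D'_h$ on all sections of $\End E$ by differentiating along $S$ only. Then
$L+\nabla_\xi^*\nabla_\xi$ is elliptic on $M$. It is self-adjoint and positive definite for $h$,
because $\epsilon\sigma^{-1}>0$. So it is an isomorphism from $C^{2,1/2}$ to $C^{0,1/2}$. It
commutes with the Reeb flow, and hence $L$ is an isomorphism on basic sections.

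Thus $\sigma s\mapsto\sigma Ls$ is a complex linear isomorphism that preserves self-adjointness.
It therefore restricts to an isomorphism on self-adjoint sections. The implicit function theorem
gives solutions for nearby $\tau$, and they are smooth by Schauder theory.
\end{proof}

\begin{prop}\label{compact}
Let $h_j=k\sigma_j$ solve \eqref{eq} with constants $\epsilon_j>0$ and $\tau_j\to\tau$,
normalized by $\max\tr\sigma_j=1$. Then a subsequence converges smoothly to a solution of
\eqref{eq} with constants $\tau$ and $\epsilon\geq0$.
\end{prop}

\begin{proof}
Write $K_j=K_{h_j}$. The constants $c,C>0$ do not depend on $j$, and we pass to subsequences
without changing notation.

\smallskip
\emph{Step 1: a non-zero limit.} Exchanging the two metrics in \eqref{trace} gives
\[
\Delta\tr\sigma_j^{-1}\leq\tr\big(\sigma_j^{-1}(K_k-K_j)\big)
\leq C\tr\sigma_j^{-1}-\frac{\epsilon_j}{r}(\tr\sigma_j^{-1})^2 .
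\]
Evaluating at a maximum of $\tr\sigma_j^{-1}$, we find that $\epsilon_j\sigma_j^{-1}\leq C$
everywhere. So the $K_j$ are uniformly bounded, and we may assume that $\epsilon_j\to\epsilon$.
Since $\sigma_j\leq1$, identity \eqref{trace} now gives
\[
\Delta\tr\sigma_j+|D''\sigma_j|^2\leq C .
\]
By (a) with $t$ small, $\int\tr\sigma_j\geq c$. By integration, $D''\sigma_j$ is bounded in $L^2$.
As $\sigma_j$ is basic and self-adjoint, it is bounded in $L^2_1$. So $\sigma_j$ converges in
$L^2$ and almost everywhere to some $\sigma\geq0$ with $\int\tr\sigma>0$.

\smallskip
\emph{Step 2: stability gives $\det\sigma_j\geq c$.} Suppose not. By \eqref{det} and (b), the
oscillation of $\log\det\sigma_j$ is bounded, so we may assume that $\det\sigma_j\to0$ uniformly.
Then $\epsilon=0$, because $\epsilon_j\sigma_j^{-1}\leq C$. The orthogonal projection $\Pi$ onto
$\ker\sigma$ satisfies $0<\int\tr\Pi<r$. Put
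\[
\delta_j=\big(\epsilon_j+\|\sigma_j-\sigma\|_{L^2}\big)^{1/2},\qquad
p_j=\delta_j(\delta_j+\sigma_j)^{-1}.
\]
By the resolvent identity,
\[
\|p_j-\delta_j(\delta_j+\sigma)^{-1}\|_{L^2}\leq\delta_j^{-1}\|\sigma_j-\sigma\|_{L^2}
\leq\delta_j\longrightarrow0 .
\]
Also $\delta_j(\delta_j+\sigma)^{-1}\to\Pi$ pointwise and boundedly. So $p_j\to\Pi$ in $L^2$, and
we may assume that this holds almost everywhere.

Equation \eqref{eq}, with $\tau_j<\mu$ and $\epsilon_j\leq\delta_j^2$, gives
\[
\tr\big((1-p_j)K_j\big)=\tau_j\tr(1-p_j)+\epsilon_j\tr(\delta_j+\sigma_j)^{-1}
\leq\mu\tr(1-p_j)+r\delta_j .
\]
Since $\int\tr K_j=r\mu$, it follows that $\int\tr(p_jK_j)\geq\mu\int\tr p_j-r\delta_j$. Thus
\eqref{key} says that
\[
D''p_j=p_j^{1/2}\beta_j(1-p_j)^{1/2}\qquad\text{with}\qquad
\int|\beta_j|^2\leq\int\tr\big(p_j(K_k-\mu)\big)+r\delta_j .
\]
In particular, $p_j$ is bounded in $L^2_1$, so $\Pi\in L^2_1$ and $\nabla_\xi\Pi=0$. We may assume
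that $\beta_j\to\beta$ weakly in $L^2$. The factors $p_j^{1/2}$ and $(1-p_j)^{1/2}$ converge
boundedly almost everywhere to $\Pi$ and $1-\Pi$. Therefore
\[
D''\Pi=\Pi\beta(1-\Pi),\qquad
\int|D''\Pi|^2\leq\int|\beta|^2\leq\int\tr\big(\Pi(K_k-\mu)\big).
\]
By the equation and Proposition \ref{reg}, $\Pi$ is the projection onto a sub-Higgs sheaf $\V$,
and $0<\rk\V<r$. By the inequality and \eqref{CW}, $\mu(\V)\geq\mu$. This contradicts stability.

\smallskip
\emph{Step 3: smooth convergence.} We now have $c\leq\sigma_j\leq1$. The functions
\[
u_{ij}=\tr(\sigma_i^{-1}\sigma_j)+\tr(\sigma_j^{-1}\sigma_i)-2r\geq0
\]
satisfy $\Delta u_{ij}\leq C$, by \eqref{trace} applied to $h_i$ and $h_j$. Moreover,
$\int u_{ij}\to0$ as $i,j\to\infty$. By (a), $u_{ij}\to0$ uniformly. So the eigenvalues of
$\sigma_i^{-1}\sigma_j$ tend uniformly to $1$, and $\sigma_j$ converges uniformly.

By \eqref{expand} and \eqref{eq}, $\nabla^*\nabla\sigma_j$ is a fixed smooth function of
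$\sigma_j$, $\nabla\sigma_j$, $\tau_j$, $\epsilon_j$ and the point of $M$, and
\[
|\nabla^*\nabla\sigma_j|\leq C(1+|\nabla\sigma_j|^2).
\]
For $j\geq N$, put $v=\sigma_j-\sigma_N$. Then $|\nabla^*\nabla v|\leq C|\nabla v|^2+C_N$, with
$C$ independent of $N$. By (c),
\[
\|\nabla v\|_\infty^2\leq C\|v\|_\infty\big(\|\nabla v\|_\infty^2+C_N'\big).
\]
Fix $N$ so large that $C\|v\|_\infty\leq1/2$ for all $j\geq N$. Then $\nabla\sigma_j$ is uniformly
bounded, and hence so is $\nabla^*\nabla\sigma_j$. Linear elliptic estimates bound $\sigma_j$ in
$C^{1,1/2}$, and then in every $C^l$. The proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{HE}}

Apply Proposition \ref{compact} to a sequence $\tau_j\in J$ tending to $\tau=\sup J$. We obtain a
solution of \eqref{eq} at $\tau$ with $\epsilon\geq0$. By Lemma \ref{open}, $\tau\notin J$, so
$\epsilon=0$. Thus $K_h=\tau\,\mathrm{Id}$, and integrating the trace gives $\tau=\mu$. \qed

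\subsection{Bogomolov--Miyaoka inequality}

\begin{cor}\label{bog}
Let $n\geq2$, and let $(E,\theta)$ be a polystable basic Higgs bundle of rank $r$. Then
\[
\int_M\Big(2c_{2,B}(E)-\frac{r-1}{r}c_{1,B}(E)^2\Big)\wedge\omega^{n-2}\wedge\eta\geq0 .
\]
If equality holds, the curvature $R_h$ of the metric given by Theorem \ref{HE} has zero
trace-free part.
\end{cor}

\begin{proof}
The trace-free part $R_h^\perp$ satisfies $\Lambda R_h^\perp=0$, so \eqref{energy} holds for it.
The form $\tr(R_h^\perp\wedge R_h^\perp)$ represents $4\pi^2$ times the class in parentheses.
\end{proof}

\section{Correspondence between flat bundles and Higgs bundles}\label{corr}

A \emph{harmonic bundle} on $M$ is a basic Higgs bundle with a basic metric $h$ for which
$D=D_h$ is flat. In this case $\phi=\theta+\theta^*$, and $\nabla^*\phi=0$ by \eqref{kahler}.

\begin{lemma}\label{hom}
A homomorphism between harmonic bundles is parallel if and only if it is a morphism of basic
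Higgs bundles.
\end{lemma}

\begin{proof}
The bundle of homomorphisms is again harmonic, and either condition implies that the section $f$
is basic. By \eqref{kahler2}, we have $(D')^*D''f=\ii\Lambda D''^2f=0$ and
$(D')^*D'f-(D'')^*D''f=Kf=0$. Hence, in the $L^2$ norm,
\[
\|Df\|^2=\|D'f\|^2+\|D''f\|^2=2\|D''f\|^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{split}
A harmonic bundle is semi-simple as a flat bundle. As a basic Higgs bundle it is polystable, and
its basic Chern classes vanish.
\end{prop}

\begin{proof}
The Chern classes vanish because $D$ is a flat basic connection.

Let $W$ be a flat subbundle, with orthogonal projection $\Pi$. Let $b$ be the off-diagonal block
of $D$ for the splitting $W\oplus W^\perp$. The off-diagonal blocks of $\phi$ are $b/2$ and
$b^*/2$. Those of $\nabla\Pi$ are $-b/2$ and $-b^*/2$, and its diagonal blocks vanish. So
\[
0=\int\langle\nabla^*\phi,\Pi\rangle=\int\langle\phi,\nabla\Pi\rangle=-\frac12\int|b|^2 .
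\]
Thus $\Pi$ is parallel, and it is a Higgs morphism by Lemma \ref{hom}. By induction, $E$ is an
orthogonal sum of harmonic bundles with irreducible connections. These have degree zero, and it
remains to show that each is stable.

So assume that $D$ is irreducible. Let $\V$ be a sub-Higgs sheaf with $\deg\V\geq0$, and let
$\Pi$ be its projection. By \eqref{CW}, $D''\Pi=0$ outside $Z$. Being bounded and holomorphic,
$\Pi$ extends across $Z$. It is then parallel by Lemma \ref{hom}, so $\V$ has rank $0$ or
$\rk E$.
\end{proof}

\begin{thm}\label{final}
Consider the category of harmonic bundles on $M$, with the morphisms described in Lemma
\ref{hom}. The two forgetful functors are equivalences from this category to
\begin{enumerate}
\item the category of semi-simple flat bundles, and
\item the category of polystable basic Higgs bundles with $c_{1,B}=0$ and $c_{2,B}=0$.
\end{enumerate}
In particular, Theorem \ref{main} holds.
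\end{thm}

\begin{proof}
The functors take values in these categories by Proposition \ref{split}. They are fully faithful
by Lemma \ref{hom}. We check that they are essentially surjective.

A semi-simple flat bundle $(E,D)$ has a basic harmonic metric $h$, by Proposition \ref{reeb}. By
Theorem \ref{bochner}, $\db^2=0$. So $\db$ defines a transversely holomorphic structure, by the
Koszul--Malgrange theorem applied in flow boxes. By Theorem \ref{bochner} again, $\theta$ is a
Higgs field for this structure. Finally, $D=D_h$ by construction.

A polystable basic Higgs bundle with $c_{1,B}=0$ is a sum of stable bundles of slope zero. By
Theorem \ref{HE}, it has a basic metric with $K_h=0$. If also $c_{2,B}=0$, then $D_h$ is flat by
Proposition \ref{flat}.
\end{proof}

\end{document}
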